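# Subgraph counts in random intersection graphs: the complete normality criterion and optimal Berry–Esseen rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed graph $H$ and arbitrary sequences $m(n)$, $p(n)$, we determine exactly when the standardized number of copies of $H$ in the random intersection graph $\mathcal G(n,m,p)$ is asymptotically normal. Such a criterion was known only for cliques, in restricted parameter ranges. The analogue of Ruciński's criterion holds for $p$ below $p_*=0.478\ldots$ and fails above it, where normality can be lost and then regained as $m$ grows. We also determine the order of the variance for all parameters. Finally, we prove Berry–Esseen bounds for every $H$, with matching lower bounds when the edge probability is below a constant.

## 1. Introduction

In $\mathcal G(n,m,p)$, introduced in [8], each vertex $v\in[n]$ receives a set $A_v\subseteq[m]$ containing each element independently with probability $p\in(0,1)$. Two vertices are adjacent if their sets meet. Put
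$$q=1-p,\qquad \delta=(1-p^2)^m,$$
so that the edge probability is $1-\delta$.

Fix a graph $H$ with $r$ vertices and $k\ge1$ edges, and let $n\ge 2r$. We assume that $H$ has no isolated vertices, since these only multiply the count by a deterministic factor. We identify a set of edges with the graph it spans. Let $X_F$ be the number of copies of $F$, and put
$$\Phi=\min_{\emptyset\ne F\subseteq E(H)}\mathbb EX_F,\qquad \Lambda=\min\{\Phi,\,nmp\},\qquad \widetilde X_H=\frac{X_H-\mathbb EX_H}{\sqrt{\operatorname{Var}X_H}} .$$
We write $d_K,d_W$ for the Kolmogorov and Wasserstein distances from the standardized variable to $\mathcal N(0,1)$. Unless stated otherwise, constants in $\lesssim,\asymp$ depend only on $H$, and on $\varepsilon$ where it appears.

### Previous results

In the Erdős–Rényi graph with edge probability $1-\delta$, Ruciński [11] proved that $\widetilde X_H$ is asymptotically normal if and only if $\delta\Phi\to\infty$. The rate $(\delta\Phi)^{-1/2}$ was obtained in [1] for $d_W$ and in [10] for $d_K$.

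For $\mathcal G(n,m,p)$, thresholds, subgraph probabilities and Poisson limits are treated in [8, 14, 15]. Dong and Hu [5] proved a normal limit for triangles in part of the sparse range, and [3] treats 2-connected subgraphs in a related sparse model. The strongest results are due to Rybarczyk and Serafin.

* **Edges** [12]. If $H=K_2$, $m\to\infty$ and $p\le0.1$, normality is equivalent to $\delta\Phi\to\infty$. The case of general constant $p$ with $m\asymp\log n$ is posed there as an open problem.
* **Cliques** [13]. If $H=K_r$ and $mp^3\le c_r$, normality is equivalent to $\delta\Psi\to\infty$, where $\Psi=\min\{\mathbb EX_{K_2},\mathbb EX_{K_r}\}$. For large $n,m$, both distances are $O\big((\frac1{\delta\Psi}+\frac1n+\frac1{nmp})^{1/2}\big)$.

### New results

Put $\lambda=\log(1/q)$ and
$$\alpha=\log\frac{1+p}{1+pq},\qquad \beta=\frac{1-pq}{1+pq}\,\lambda-\log(1+pq),\qquad \gamma=-\tfrac12\log(1-p^2).$$
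The equation $\alpha=\beta$ has a unique root $p_*=0.478\ldots$ in $(0,1)$; see Section 5.

**Theorem 1.** For every $H$ and all sequences $m=m(n)\ge1$ and $p=p(n)\in(0,1)$, we have $\widetilde X_H\Rightarrow\mathcal N(0,1)$ if and only if
$$\delta\Phi\to\infty \tag{A}$$
and
$$\max\Big\{m\alpha-\log n,\ \ \frac{\log n-m\beta}{1+\lambda\sqrt{mpq}},\ \ nq^m\Big\}\to\infty. \tag{B}$$
Condition (B) holds automatically if $\limsup p<p_*$ or $\liminf\delta>0$.

**Theorem 2.**

(a) If $\delta\ge\varepsilon>0$, then $\operatorname{Var}X_H\asymp(\mathbb EX_H)^2/\Lambda$ and $d_K+d_W\lesssim\Lambda^{-1/2}$.

(b) There is $\varepsilon_H>0$ such that, if $1-\delta\le\varepsilon_H$, then
$$d_K\asymp d_W\asymp\min\{1,\Lambda^{-1/2}\}.$$

(c) If $\delta\le r^{-8}$, then $\operatorname{Var}X_H\asymp n^{2r-4}(n^2\delta+n^3\nu)$, where $\nu=(1-2p^2+p^3)^m-\delta^2$. If also $p\le\frac12$, then
$$d_K+d_W\lesssim (n^2\delta)^{-1/2}+n^{-1/2}e^{2mp^3}.$$

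Even for cliques, (a) removes the term $1/n$ from the best known bound, and (b) shows that the resulting rate is exact. We do not claim that the rate in (c) is optimal.

Theorem 1 solves the open problem of [12] for every $H$, including the critical windows. Away from those windows the answer is as follows.

**Corollary 3.** Fix $p$ and suppose $(\log n)/m\to c\in[0,\infty]$. Then $\widetilde X_H\Rightarrow\mathcal N(0,1)$ if $c$ lies in the set below, and this fails if $c$ lies outside its closure.

| range of $p$ | values of $c$ |
|---|---|
| $p<p_*$ | $(\gamma,\infty]$ |
| $p_*\le p<1/\sqrt2$ | $(\gamma,\alpha)\cup(\beta,\infty]$ |
| $p\ge1/\sqrt2$ | $(\beta,\infty]$ |

If $p>p_*$ and $c<\beta$ is close enough to $\beta$, then no affine normalization of $X_H$ converges to $\mathcal N(0,1)$.

For uniformly random sets ($p=\frac12$) we have $\gamma\approx0.1438$, $\alpha\approx0.1823$ and $\beta\approx0.1927$. Thus there are two separate normal phases.

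**Method.** The papers [12, 13] compute cancellations between clique-cover probabilities. When $\delta\ge\varepsilon$, we instead dominate the first two discrete derivatives of $X_H$ by those of one polynomial with nonnegative coefficients. This reduces the problem to a single counting estimate, which never needs to identify the optimal clique cover (Sections 2 and 3). When $\delta\to0$, we show that the quadratic Hoeffding component is asymptotically Gaussian and independent of the linear one. The latter behaves like a sum of random exponentials, as in [2], and produces (B) (Sections 4 and 5).

We repeatedly use Harris's inequality: increasing functions of independent bits are nonnegatively correlated.

## 2. Functionals dominated by a positive polynomial

Let $(\xi_i)$ be a finite ordered family of independent Bernoulli$(p)$ bits. For a function $G$ of the bits, write
$$G_i=\Delta_iG=G|_{\xi_i=1}-G|_{\xi_i=0},\qquad G_{ij}=\Delta_j\Delta_iG,\qquad \hat G_i=\mathbb E(G_i\mid \xi_l,\ l<i).$$
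The martingale expansion $G-\mathbb EG=\sum_i(\xi_i-p)\hat G_i$ gives
$$\operatorname{Cov}(G,G')=pq\sum_i\mathbb E[\hat G_iG'_i],\qquad \operatorname{Var}G\le pq\sum_i\mathbb EG_i^2. \tag{1}$$

A *positive polynomial* is a nonnegative combination of monomials $\xi^W=\prod_{i\in W}\xi_i$. Let $\mathbb E^S$ denote expectation given that all bits in $S$ equal $1$. If $P$ is positive of degree at most $d$, and $G\ge0$, then
$$p\sum_i\mathbb E^SP_i\le d\,\mathbb E^SP,\qquad \mathbb E^S[PG]\le \mathbb E^SP\cdot\max_{|W|\le d}\mathbb E^{S\cup W}G. \tag{2}$$
The first inequality follows from $\sum_i\xi_iP_i\le dP$. The second follows by expanding $P$ into monomials.

**Proposition 4.** Let $X$ be a function of the bits with variance $\sigma^2$. Let $Y$ be a positive polynomial of degree at most $d$ such that, for all $i,j$ and all $|S|\le6d$,
$$|X_i|\le Y_i,\qquad |X_{ij}|\le Y_{ij},\qquad \mathbb EY\le\mu,\qquad \mathbb E^SY_i\le D .$$
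Then $\sigma^2\le d\mu D$. Suppose also that $\sigma^2\ge c\mu D>0$, and put $\omega=\sqrt{D/\mu}$. The following hold for $Z=(X-\mathbb EX)/\sigma$, with constants depending only on $c,d$.

(i) $d_K+d_W\lesssim\omega$.

(ii) Suppose $X$ is increasing, $p\le\frac14$, and $X_{ij}\ge-Y'_{ij}$ for all $i,j$, where $Y'$ is a positive polynomial of degree at most $d$. If $\omega$ and $\mathbb EY'/\mu$ are sufficiently small, then $d_K,d_W\gtrsim\omega$.

The monotonicity argument used below for $d_K$ follows [16, 6].

*Proof.* By (1) and (2), $\sigma^2\le p\sum_i\mathbb EY_i^2\le d\mu D$.

**Moment bounds.** Put
$$T=pq\sum_i\hat X_iX_i,\qquad u^{(i)}=|\hat X_i|X_i,\qquad M=\sum_i(\xi_i-p)u^{(i)}.$$
Then $\mathbb ET=\sigma^2$. We use the product rule
$$\Delta_j(GG')=G_j\,G'|_{\xi_j=1}+G|_{\xi_j=0}\,G'_j.$$
It shows that $|\Delta_j(\hat X_iX_i)|$ and $|\Delta_ju^{(i)}|$ are both at most
$$V^{ij}:=(\Delta_j\hat Y_i)\,Y_i|_{\xi_j=1}+\hat Y_i|_{\xi_j=1}\,Y_{ij}.$$
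Hence $|T_j|\le V^j:=p\sum_iV^{ij}$. Both $V^{ij}$ and $V^j$ are positive polynomials of degree at most $2d$.

By monotonicity, $\mathbb E^S\hat Y_i\le\mathbb E^SY_i$, $\ \mathbb E^S\Delta_j\hat Y_i\le\mathbb E^SY_{ij}$ and $Y_{ij}\le Y_i|_{\xi_j=1}$. So for $|S|\le5d$, (2) gives
$$\mathbb E^SV^{ij}\le2D\,\mathbb E^SY_{ij}\le2D^2,\qquad \mathbb E^SV^j\le2dD\,\mathbb E^SY_j\le2dD^2. \tag{3}$$
Applying (2) again,
$$\mathbb E(V^{ij})^2\lesssim D^3\mathbb EY_{ij},\qquad \mathbb E(V^j)^2\lesssim D^3\mathbb EY_j,\qquad \mathbb E(u^{(i)})^2\le D^3\mathbb EY_i.$$
Since $u^{(i)}$ does not depend on $\xi_i$,
$$\mathbb EM^2=pq\sum_i\mathbb E(u^{(i)})^2+(pq)^2\sum_{i\ne j}\mathbb E[\Delta_ju^{(i)}\,\Delta_iu^{(j)}].$$
Summing with (1) and (2), we obtain
$$\operatorname{Var}T+\mathbb EM^2\lesssim\mu D^3\lesssim\omega^2\sigma^4. \tag{4}$$

**Proof of (i).** For a test function $\psi$, (1) gives
$$\mathbb E[Z\psi(Z)-\psi'(Z)]=\frac{\operatorname{Cov}(T,\psi'(Z))}{\sigma^2}+\frac{pq}\sigma\sum_i\mathbb E\big[\hat X_i\big(\Delta_i\psi(Z)-\psi'(Z)Z_i\big)\big]. \tag{5}$$
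We use the standard properties of solutions of Stein's equation [4, Chapter 2]. For both distances $|\psi'|\le1$, so the first term is $O(\omega)$ by (4).

For $d_W$ we also have $|\psi''|\le2$. The second term is then bounded by $\sigma^{-3}p\sum_i\mathbb E[\hat Y_iY_i^2]\le d\mu D^2/\sigma^3\lesssim\omega$.

For $d_K$ we have $\psi'(w)=w\psi(w)+1_{w\le z}-\mathbb P(\mathcal N(0,1)\le z)$, where $w\psi(w)$ is increasing and bounded by $1$ in absolute value. The function $g(w)=w\psi(w)+1_{w>z}$ is increasing, satisfies $|g|\le2$, and has $|\psi'(w)-\psi'(w')|\le|g(w)-g(w')|$. Therefore
$$|\Delta_i\psi(Z)-\psi'(Z)Z_i|\le Z_i\,\Delta_ig(Z).$$
By (4), the second term of (5) is bounded in absolute value by
$$\sigma^{-2}pq\sum_i\mathbb E[u^{(i)}\Delta_ig(Z)]=\sigma^{-2}\mathbb E[Mg(Z)]\lesssim\omega.$$

**Proof of (ii).** Flipping $\xi_i$ changes $Z$ by $(1-2\xi_i)Z_i$. Apply (1) to the covariance in (5), and Taylor-expand both terms. Using (2) and (3) for the remainders,
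$$\mathbb E[Z\psi(Z)-\psi'(Z)]=\mathbb E[R\,\psi''(Z)]+O(\omega^2\|\psi'''\|_\infty), \tag{6}$$
where
$$R=\frac{pq}{\sigma^3}\sum_i\Big(\hat T_iX_i+\tfrac12(1-2\xi_i)\hat X_iX_i^2\Big).$$

We first show that $\|R\|_2\lesssim\omega$. We have
$$\sigma^3|R|\le P:=p\sum_iY_i\big(\mathbb E(V^i\mid\xi_l,\,l<i)+\hat Y_iY_i\big),$$
and $P$ is positive of degree at most $3d$. Let $|S|\le3d$. Conditioning on one bit at a time gives $\mathbb E^SY\le\mu+|S|D\lesssim\mu$. Hence $\mathbb E^SP\lesssim\mu D^2$ by (2) and (3). Then (2) gives $\|P\|_2\lesssim\mu D^2$, as required.

Next we show that $\mathbb ER\gtrsim\omega$. Since $X_i,\hat X_i\ge0$, Cauchy–Schwarz gives
$$pq\sum_i\mathbb E[\hat X_iX_i^2]\ge\frac{\sigma^4}{pq\sum_i\mathbb E\hat X_i}\ge\frac{c^2}{d}\mu D^2 .$$
The factor $\frac12(1-2\xi_i)$ is independent of $\hat X_iX_i^2$ and has mean at least $\frac14$. For the other part of $R$, the product rule gives
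$$T_j\ge-p\sum_i\Big((\Delta_j\hat Y'_i)\,Y_i|_{\xi_j=1}+\hat Y_i|_{\xi_j=1}\,Y'_{ij}\Big).$$
Therefore, by (2),
$$pq\sum_j\mathbb E[\hat T_jX_j]=pq\sum_j\mathbb E[T_j\hat X_j]\ge-2D^2p^2\sum_{i,j}\mathbb EY'_{ij}\ge-2d^2D^2\,\mathbb EY'.$$
So $\mathbb ER\gtrsim\omega$ when $\mathbb EY'/\mu$ is small.

Now take $\psi$ smooth and compactly supported, with $\psi(w)=w^2/2$ on $[-K,K]$ and $\|\psi''\|_\infty$ bounded independently of $K$. By Cauchy–Schwarz and Chebyshev, $|\mathbb E[R(\psi''(Z)-1)]|\lesssim\omega/K$. Fix $K$ large and put $\Theta(w)=w\psi(w)-\psi'(w)$. For small $\omega$, (6) gives $\mathbb E\Theta(Z)\gtrsim\omega$. Since $\Theta$ has Gaussian mean zero, $\mathbb E\Theta(Z)$ is at most $\|\Theta'\|_{L^1}d_K$ and at most $\|\Theta'\|_\infty d_W$. ∎

## 3. Proof of Theorem 2(a) and (b)

Assume $\delta\ge\varepsilon$, so that $mp^2\lesssim1$. The bits are now the indicators of $a\in A_v$, indexed by $(v,a)\in[n]\times[m]$.

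From here on we count labelled copies. Let $X=\sum_\phi I_\phi$, where $\phi$ runs over injections $V(H)\to[n]$ and $I_\phi$ indicates that $\phi(H)$ is present. This is a constant multiple of $X_H$; let $\sigma^2$ be its variance. Let $\pi_F$ be the probability that a given copy of $F$ is present, with $\pi_\emptyset=1$. Put $\mu_F=n^{v(F)}\pi_F\asymp\mathbb EX_F$, where $v(F)=|V(F)|$.

For a colouring $\chi:F\to[m]$ of an edge set $F$, define its *witness*
$$W(\chi)=\{(v,\chi(e)):v\in e\in F\}.$$
Let $\phi$ act on first coordinates. Then $I_\phi=1$ if and only if, for some colouring $\chi$ of $E(H)$, all bits of $\phi W(\chi)$ equal $1$.

**Lemma 5.**

(i) $\sum_{\chi:F\to[m]}p^{|W(\chi)|}\asymp\pi_F$. In particular, $\pi_F\gtrsim mp^{v(F)}$ for $F\neq\emptyset$.

(ii) Let $S\subseteq V(H)\times[m]$ have bounded size. Summing over colourings of $E(H)$,
$$\sum_{\chi:\,W(\chi)\not\subseteq S}p^{|W(\chi)\setminus S|}\lesssim p+mp^2,\qquad\sum_\chi p^{|W(\chi)\setminus S|}\lesssim1 .$$

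(iii) Let $S\subseteq[n]\times[m]$ have bounded size. Then
$$\sum_{(\phi,\chi):\ \phi W(\chi)\cap S\ne\emptyset}p^{|\phi W(\chi)\setminus S|}\lesssim\frac{\mu_H}\Lambda .$$

*Proof.* (i) The sum is at least $\pi_F$ by the union bound. Colourings with given colour classes $F_1,\dots,F_t$ contribute at most $\prod_lmp^{v(F_l)}$. By Harris's inequality and $mp^2\lesssim1$,
$$\pi_F\ge\prod_l\big(1-(1-p^{v(F_l)})^m\big)\gtrsim\prod_lmp^{v(F_l)}.$$

(ii) Fix the colour classes, which of them have colours occurring in $S$, and those colours. There are $O(1)$ choices. Each remaining class contributes a factor at most $mp^2$. If no class remains and $W(\chi)\not\subseteq S$, the term is at most $p$. Only $O(1)$ colourings have $W(\chi)\subseteq S$.

(iii) Let $B\ne\emptyset$ be the set of elements of $W(\chi)$ that $\phi$ maps into $S$. Let $J$ be the set of vertices occurring in $B$. Let $F$ be the set of edges whose colour occurs in $S$. Then $\emptyset\ne J\subseteq V(F)$.

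There are $O(1)$ choices for $(B,\phi|_J,F,\chi|_F)$; fix one. The rest of $\phi$ can be chosen in at most $n^{r-|J|}$ ways. Each vertex of $V(F)\setminus J$ occurs in $W(\chi|_F)\setminus B$ and so contributes a factor $p$. The edges outside $F$ use colours not occurring in $S$, so by (i) they contribute $O(\pi_{H\setminus F})$. Harris's inequality gives $\pi_{H\setminus F}\le\pi_H/\pi_F$. The total is therefore at most a constant times
$$n^{r-|J|}p^{v(F)-|J|}\frac{\pi_H}{\pi_F}=\frac{\mu_H}{\mu_F}(np)^{v(F)-|J|}.$$
If $np\le1$, this is $O(\mu_H/\Phi)$. If $np>1$, then $\mu_F\gtrsim m(np)^{v(F)}$ and $|J|\ge1$ show that it is $O(\mu_H/(nmp))$. ∎

**The dominating polynomial.** Let
$$Y=\sum_\phi\sum_{\chi,\chi'}\xi^{\phi(W(\chi)\cup W(\chi'))},$$
and let $Y'$ be the part of this sum with $W(\chi')\not\subseteq W(\chi)$. Both have degree at most $d=4k$.

If $\Delta_iI_\phi=1$, then some witness contains $i$ and has all its other bits equal to $1$. Taking $\chi'=\chi$ gives $0\le X_i\le Y_i$.

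Now fix all bits except $\xi_i,\xi_j$. Since $I_\phi$ is monotone, $\Delta_j\Delta_iI_\phi$ is nonzero in only two cases.

* It equals $1$ if $I_\phi=\xi_i\xi_j$. Then some witness contains both $i$ and $j$.
* It equals $-1$ if $I_\phi=\max(\xi_i,\xi_j)$. Then one witness contains $i$ but not $j$, and another contains $j$ but not $i$.

In both cases the witnesses can be chosen with all their other bits equal to $1$. Hence $-Y_{ij}\le-Y'_{ij}\le X_{ij}\le Y_{ij}$.

Summing first over $\chi'$, Lemma 5(i) and (ii) give
$$\mathbb EY\lesssim\mu_H,\qquad\mathbb EY'\lesssim(p+mp^2)\mu_H .$$
To bound $\mathbb E^SY_i$, we may assume by symmetry that $i\in\phi W(\chi)$, losing a factor $2$. Sum over $\chi'$ by Lemma 5(ii), and then apply Lemma 5(iii) to $S\cup\{i\}$. This gives $\mathbb E^SY_i\lesssim\mu_H/\Lambda$ for $|S|\le 6d$.

**The variance from below.** By (1), and since $\Delta_iI_\phi\in\{0,1\}$,
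$$\operatorname{Cov}\Big(I_\phi,\sum_i\xi_i\Big)=pq\sum_i\mathbb E\Delta_iI_\phi\ge\operatorname{Var}I_\phi\ge\varepsilon\pi_H.$$
Summing over $\phi$ and applying Cauchy–Schwarz gives $\sigma^2\gtrsim\mu_H^2/(nmp)$.

Next let $F\ne\emptyset$, and let $\phi,\phi'$ agree on $V(F)$ and have otherwise disjoint images. The variable $G=\mathbb E(I_\phi\mid A_v,\ v\in\phi V(F))$ has mean $\pi_H$ and vanishes outside an event of probability $\pi_F\le1-\varepsilon$. So
$$\operatorname{Cov}(I_\phi,I_{\phi'})=\operatorname{Var}G\ge\pi_H^2(\pi_F^{-1}-1)\ge\varepsilon\pi_H^2/\pi_F.$$
There are $\asymp n^{2r-v(F)}$ such pairs, and all other covariances are nonnegative by Harris's inequality. Thus $\sigma^2\gtrsim\mu_H^2/\mu_F$. Altogether, $\sigma^2\gtrsim\mu_H^2/\Lambda$.

**Conclusion.** Proposition 4 applies with $\mu=C\mu_H$, $D=C\mu_H/\Lambda$ and $\omega=\Lambda^{-1/2}$. This proves (a).

For (b), take $\varepsilon=\frac12$. If $1-\delta$ is small, so is $p+mp^2$. Hence Proposition 4(ii) gives the lower bound when $\Lambda$ exceeds a constant. Moreover, $X\ge0$ gives
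$$\widetilde X_H\ge-\mathbb EX/\sigma\ge-C\sqrt\Lambda. \tag{7}$$
So for bounded $\Lambda$ both distances are bounded below. They are always at most $2$. ∎

## 4. Edge probability close to one

Throughout this section $\delta\le r^{-8}$. Then $k\delta\le\sqrt\delta$ and $\Phi\asymp n^2$.

Let $A$ be distributed as $A_1$. Norms refer to its law, and kernels in two variables are also viewed as operators on $L^2$. Put
$$\rho(x,y)=1_{x\cap y=\emptyset},\qquad\rho_1(x)=\mathbb E\rho(x,A)=q^{|x|},\qquad s^2=n^2\delta+n^3\nu .$$
Then $\mathbb E\rho_1=\delta$, and $a:=\mathbb E\rho_1^2=(q(1+pq))^m=\delta^2+\nu$ satisfies
$$\frac a{\delta^2}=\Big(1+\frac{p^3}{q(1+p)^2}\Big)^m\ge1+\frac{mp^3}2. \tag{8}$$

### 4.1 The variance

Take $V(H)=[r]$, and let $N(x_1,\dots,x_r)=\sum_{ij\in E(H)}\rho(x_i,x_j)$ count the missing edges. Let $h$ be the symmetrization of $\min(N,1)$, and let $\bar h=\binom r2^{-1}\sum_{i<j}\rho(x_i,x_j)$. The symmetrization of $N$ is $k\bar h$. Consequently
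$$\bar h\le h\le k\bar h,\qquad\text{and both $h$ and $k\bar h-h$ are decreasing.} \tag{9}$$

Let $h_j,\bar h_j$ be obtained by integrating out all but $j$ variables. Let $g_j$ be $h_j$ centred in each variable. The number of missing labelled copies is $U=r!\sum_{i_1<\dots<i_r}h(A_{i_1},\dots,A_{i_r})$, and its standardization is $\widetilde U=-\widetilde X_H$. Its Hoeffding decomposition is
$$U-\mathbb EU=\sum_{j=1}^rc_j\sum_{i_1<\dots<i_j}g_j(A_{i_1},\dots,A_{i_j}),\qquad c_j=r!\binom{n-j}{r-j}\asymp n^{r-j}.$$
By orthogonality, $\sigma^2\asymp\sum_jn^{2r-j}\|g_j\|_2^2$.

We have $\bar h_1=\frac2r\rho_1+(1-\frac2r)\delta$, and $h_1(x)$ depends only on $|x|$. So (9) gives
$$\tfrac2r\rho_1\le h_1\le k(\rho_1+\delta),\qquad|h_1(x)-h_1(y)|\le k|\rho_1(x)-\rho_1(y)|. \tag{10}$$
In particular $\|g_1\|_t\lesssim\|\rho_1-\delta\|_t$ for $t\geq1$.

We claim that $\|g_1\|_2^2\asymp\nu$; only the lower bound remains. If $a\ge r^2k^2\delta^2$, then
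$$\|g_1\|_2^2\ge4a/r^2-k^2\delta^2\gtrsim a\ge\nu.$$
Otherwise (8) gives $q\gtrsim1$ and $\nu\lesssim\delta^2mp^3$. Let $f=\mathbb P(N\ge1)\in[\delta,\sqrt\delta]$. The event $\{N\ge1\}$ is increasing in the complemented bits, so $\log f/\log q$ is nonincreasing in $q$ [7, Theorem 2.38]. Differentiating,
$$r\,|\operatorname{Cov}(h_1(A),|A|)|=pq\,\frac{df}{dq}\ge\frac p\lambda\,f\log\frac1f\gtrsim\delta mp^2 .$$
Cauchy–Schwarz gives $\|g_1\|_2^2\gtrsim\delta^2mp^3\gtrsim\nu$, proving the claim.

Finally, $\|g_j\|_2^2\le\mathbb Eh^2\le k\delta$ for all $j$, while
$$2\|g_1\|_2^2+\|g_2\|_2^2=\operatorname{Var}h_2\ge\tbinom r2^{-2}\delta-k^2\delta^2\gtrsim\delta.$$
Hence
$$\sigma^2\asymp n^{2r-4}s^2, \tag{11}$$
and the components of order $j\ge3$ have total variance $O(\sigma^2/n)$.

We also record two bounds on $g_2$. By (9), $|g_2(x,y)|\lesssim\rho(x,y)+\rho_1(x)+\rho_1(y)+\delta$. Thus $\mathbb Eg_2^4\lesssim\delta$ and $\mathbb E_x(\mathbb E_yg_2^2)^2\lesssim a$, which gives
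$$\frac{n^2\,\mathbb Eg_2^4+n^3\,\mathbb E_x(\mathbb E_yg_2^2)^2}{s^4}\lesssim\frac1{n^2\delta}+\frac1n. \tag{12}$$
Since $\delta\le\|\rho_1\|_2\le\|\rho\|_{\rm op}$, the same pointwise bound gives $\|g_2\|_{\rm op}\lesssim\|\rho\|_{\rm op}$. Dropping one factor from the trace,
$$\|\rho\|_{\rm op}^4\le\operatorname{tr}\rho^4\le\langle\rho_1,\rho\rho_1\rangle\le\sqrt\delta\,a.$$
As $s^4\ge n^4\delta^2+n^5\delta\nu$, we obtain
$$\frac{n^4\|g_2\|_{\rm op}^4}{s^4}\lesssim\sqrt\delta+\frac1{n\sqrt\delta}. \tag{13}$$

### 4.2 The rate in Theorem 2(c)

Let $*_j^i$ denote the contraction that identifies $j$ variables of two kernels and integrates out $i$ of them. The bound for symmetric $U$-statistics in [12, Theorem 3.1] states that
$$(d_K+d_W)^2\lesssim\frac{n^{4r}}{\sigma^4}\Bigg[\sum_{0\le i<j\le r}\frac{\|g_j*_j^ig_j\|_2^2}{n^{3j-i}}+\sum_{1\le i<j\le r}\Big(\frac{\|g_j*_i^ig_j\|_2^2}{n^{2j}}+\frac{\|g_j*_i^ig_i\|_2^2}{n^{i+j}}\Big)\Bigg].$$
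By (11), the prefactor is $\asymp n^8/s^4$.

In the first sum, terms with $j\ge3$ contribute $O(n\delta/s^4)$, because $\mathbb Eg_j^4\lesssim\delta$. Terms with $j=2$ are covered by (12). The term $j=1$ contributes $O(n^5\|g_1\|_4^4/s^4)$.

In the second sum, terms with $j\ge3$ contribute $O(1/n)$ by Cauchy–Schwarz and Section 4.1. Terms with $j=2$ contribute $O(n^2\|g_2\|_{\rm op}^2/s^2)$. Hence
$$(d_K+d_W)^2\lesssim\frac1{n^2\delta}+\frac1n\Big(1+\frac{\|g_1\|_4^4}{\nu^2}+\frac{\|g_2\|_{\rm op}^2}\nu\Big). \tag{14}$$
Let $p\le\frac12$ and $y=mp^3$. Then $mp^2\gtrsim1$, and $\nu\ge\delta^2y/2$ by (8). We bound the two ratios in (14) by $O(e^{4y})$.

*The fourth moment.* For $t\ge0$, the function $\Gamma(t)=\log(q+pq^t)$ satisfies $\Gamma''\le pq\lambda^2\le p^3$. If $y\ge1$, then $\nu\asymp a$ and
$$\mathbb E\rho_1^4/a^2=e^{m(\Gamma(4)-2\Gamma(2)+\Gamma(0))}\le e^{4y}.$$
If $y<1$, write $\rho_1=q^{mp}e^\zeta$ with $\zeta=\lambda(mp-|A|)$. Here $q^{mp}\le\delta$ by Jensen's inequality, $\|\zeta\|_8\lesssim\sqrt y$, and $\mathbb Ee^{8\zeta}\le e^{32y}$. The inequality $|e^\zeta-1|\le|\zeta|(1+e^\zeta)$ then gives $\|\rho_1-\delta\|_4\lesssim\delta\sqrt y\lesssim\sqrt\nu$. In both cases $\|g_1\|_4^4\lesssim\nu^2e^{4y}$.

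*The operator norm.* Let $\Pi$ be the projection onto mean-zero functions, so $g_2=\Pi h_2\Pi$. For $f\ge0$, both $h_2f$ and $(k\bar h_2-h_2)f$ are decreasing by (9). Harris's inequality gives
$$\|\Pi h_2f\|_2\le k\|\Pi\bar h_2f\|_2\lesssim\|\Pi\rho\|_{\rm op}\|f\|_2.$$
Splitting a general $f$ into positive and negative parts, we get $\|g_2\|_{\rm op}\lesssim\|\Pi\rho\|_{\rm op}$.

In the one-bit orthonormal basis $1,\ (p-\xi)/\sqrt{pq}$, the operator $\rho$ is the $m$-th tensor power of
$$\begin{pmatrix}1-p^2&p\sqrt{pq}\\p\sqrt{pq}&-pq\end{pmatrix}.$$
The top eigenvalue $t_+\ge1-p^2$ has eigenvector $(1,z)$, where $z=p\sqrt{pq}/(t_++pq)\le p\sqrt{pq}$. Thus $t_+=1-p^2+p\sqrt{pq}\,z\le(1-p^2)(1+p^3)$. The other eigenvalue is $-pq/t_+$, of modulus at most $2pt_+$. The top unit eigenvector $u$ of $\rho$ has $\|\Pi u\|_2^2=1-(1+z^2)^{-m}\le y$. Therefore
$$\|\Pi\rho\|_{\rm op}\le t_+^m(\sqrt y+2p)\lesssim\delta e^y\sqrt y\lesssim e^y\sqrt\nu .$$
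This completes the proof of Theorem 2. ∎

### 4.3 Reduction to a Lindeberg condition

Let $\theta=pq/(1+pq)$ and $B\sim\operatorname{Bin}(m,\theta)$. This is the law of $|A|$ tilted by $\rho_1^2/a$.

**Lemma 6.** Suppose $\delta\to0$ and $n^2\delta\to\infty$. Then $\widetilde X_H\Rightarrow\mathcal N(0,1)$ if and only if
$$\frac{n^3a}{s^2}\,\mathbb P(nq^B>\epsilon s)\to0\quad\text{for every }\epsilon>0. \tag{L}$$

*Proof.* Put
$$\ell=c_1g_1/\sigma,\qquad\kappa=c_2g_2/\sigma,\qquad\eta_j=\sum_{l<j}\kappa(A_j,A_l),\qquad b_j=\mathbb E\eta_j^2=O(1/n).$$
By Section 4.1, $\widetilde U=\sum_j(\ell(A_j)+\eta_j)+o_{L^2}(1)$ and $n\mathbb E\ell^2+\sum_jb_j\to1$.

By (13), $n\|\kappa\|_{\rm op}\to0$, and so $n^4\operatorname{tr}\kappa^4\le n^4\|\kappa\|_{\rm op}^2\|\kappa\|_2^2\to0$. Let $\mathbb E_{<j}$ denote expectation given $A_1,\dots,A_{j-1}$. Since $\kappa$ is centred in each variable, (12) gives, uniformly in $j$,
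$$\mathbb E\eta_j^4\le n\mathbb E\kappa^4+3n^2\mathbb E_x(\mathbb E_y\kappa^2)^2=o(n^{-1}),$$
$$\operatorname{Var}(\mathbb E_{<j}\eta_j^2)\le n\mathbb E_x(\mathbb E_y\kappa^2)^2+2n^2\operatorname{tr}\kappa^4=o(n^{-2}).$$

Fix $t$ and let $w=e^{it\ell}-1$. Then $\|w\|_2=O(n^{-1/2})$ and $\mathbb Ew=O(1/n)$. Taylor expansion in $\eta_j$ gives
$$\mathbb E_{<j}e^{it(\ell(A_j)+\eta_j)}=1+\mathbb Ew-\tfrac{t^2}2\mathbb E_{<j}\eta_j^2+it\sum_{l<j}(\kappa w)(A_l)+O\big(\mathbb E_{<j}[\,|w(A_j)|\eta_j^2+|\eta_j|^3]\big).$$
The sum over $l$ has independent centred terms, so its $L^2$ norm is at most $\sqrt n\|\kappa\|_{\rm op}\|w\|_2=o(1/n)$. The remainder has $L^1$ norm $o(1/n)$ by Cauchy–Schwarz.

Thus the left side differs by $o(1/n)$ in $L^1$ from the constant $(1+\mathbb Ew)e^{-t^2b_j/2}$, whose modulus is at most $1$. Telescoping over $j$ yields
$$\mathbb Ee^{it\widetilde U}=\exp\Big(-\frac{t^2}2+n\,\mathbb E\Big[e^{it\ell}-1-it\ell+\frac{t^2\ell^2}2\Big]\Big)+o(1).$$

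If Lindeberg's condition $n\mathbb E[\ell^2;|\ell|>\epsilon]\to0$ holds for all $\epsilon>0$, the right side tends to $e^{-t^2/2}$. Conversely, if $\widetilde U\Rightarrow\mathcal N(0,1)$, taking moduli at $t=1$ gives $n\mathbb E[\cos\ell-1+\ell^2/2]\to0$. This implies Lindeberg's condition, since $\cos x-1+x^2/2\ge c_\epsilon x^21_{|x|>\epsilon}$ for some $c_\epsilon>0$.

Finally, $n\delta/s\le\sqrt\delta\to0$. So by (10) and (11), for large $n$ we have $|\ell|\asymp n\rho_1/s$ whenever either side exceeds a fixed $\epsilon$. Lindeberg's condition is therefore equivalent to $n^3s^{-2}\,\mathbb E[\rho_1^2;\,n\rho_1>\epsilon s]\to0$ for all $\epsilon>0$. This is (L). ∎

## 5. Proofs of Theorem 1 and Corollary 3

### The constant $p_*$ and condition (B)

The inequality $\beta<\alpha$ rearranges to
$$\frac{-\log(1-p^2)}{p\log\frac{1+p}{1-p}}<1-p .$$
The left side is the ratio of $\sum_{j\ge1}p^{2j}/j$ to $\sum_{j\ge1}2p^{2j}/(2j-1)$. The ratios of the coefficients, $1-\frac1{2j}$, increase with $j$. So the left side increases with $p$, starting from $\frac12$. Hence there is a unique root $p_*$, with $\beta<\alpha$ below it and $\beta>\alpha$ above it.

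As $p\to0$ we have $\alpha\sim p^2$ and $\beta=O(p^3)$. So on any interval $(0,p_0]$ with $p_0<p_*$, we have $pq\lambda^2=O(\alpha)$ and $\beta\le(1-c_0)\alpha$ for some $c_0>0$.

If $m\alpha\ge(1+c_0)\log n$, the first entry in (B) is at least $c_0\log n$. Otherwise, the second entry has numerator at least $c_0^2\log n$ and denominator $O(\sqrt{\log n})$. Thus (B) holds when $\limsup p<p_*$.

If $\delta\ge\varepsilon$, then $q\gtrsim1$ and $mp^2\lesssim1$. So $m\beta$ and $mpq\lambda^2$ are bounded, and (B) holds again.

### Proof of Theorem 1

Each side of the claimed equivalence holds if and only if every subsequence has a further subsequence along which it holds. We may therefore pass to subsequences freely.

**Case 1: $\delta\ge\varepsilon$.** Here (B) holds. By Theorem 2(a) and (7), normality is equivalent to $\Lambda\to\infty$. This is equivalent to (A), because $\Phi\le n^2mp^2\le(nmp)^2$.

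**Case 2: $\delta\to0$.** Now (A) says that $n^2\delta\to\infty$. It is necessary, since (11) gives $\widetilde U\ge-\mathbb EU/\sigma\ge-C\sqrt{n^2\delta}$. So assume (A).

If $p\le\frac18$, then (B) holds. Also $e^{2mp^3}\le\delta^{-1/4}$, so Theorem 2(c) gives $d_K\lesssim(n^2\delta)^{-1/4}\to0$.

Now let $p>\frac18$. By Lemma 6, it suffices to show that (L) and (B) are equivalent. By (8) we have $\nu\asymp a$. Note also that $na/\delta=ne^{-m\alpha}$. If this quantity tends to $0$, then both (L) and (B) hold.

Otherwise we may assume that $na/\delta$ is bounded away from $0$. Then the first entry in (B) is bounded above, and $s^2$ has the order of $n^3a$. So (L) says exactly that
$$\Xi:=\log(na)+2\lambda B\to\infty\quad\text{in probability}.$$
We have $\mathbb E\Xi=\log n-m\beta$, $\ \operatorname{Var}\Xi\asymp\lambda^2mpq$ and $\Xi\ge\log(nq^m)$. By Chebyshev's inequality and the last bound, (B) implies (L).

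Conversely, suppose $\Xi\to\infty$ in probability.

* If $mpq\to\infty$, then $B$ is asymptotically normal and $\operatorname{Var}\Xi\to\infty$. This forces $\mathbb E\Xi/\sqrt{\operatorname{Var}\Xi}\to\infty$, so the second entry in (B) tends to infinity.
* If $mpq$ is bounded, then $\mathbb P(B=0)=(1+pq)^{-m}$ is bounded away from $0$. This forces $na\to\infty$. Hence the third entry, $nq^m=na(1+pq)^{-m}$, tends to infinity. ∎

### Proof of Corollary 3

For fixed $p$, condition (A) holds if $c>\gamma$ and fails if $c<\gamma$. Condition (B) holds if $c<\alpha$ or $c>\beta$. It fails if $\alpha<c<\beta$, since $\beta<\lambda$.

Expanding shows that $\alpha>\gamma$ if and only if $p^2>2p^4$, that is, $p<1/\sqrt2$. For $p\ge1/\sqrt2$,
$$\beta-\gamma=(\tfrac12-2\theta)\lambda+\log\frac{\sqrt{1+p}}{1+pq}>0,$$
because $\theta\le\frac15$ and $pq\le\frac14$. This gives the table.

For the last assertion, let $p>p_*$; constants may now depend on $p$ and $c$. Since $\beta-\alpha=2(\gamma-\theta\lambda)$, we have $\theta\lambda<\gamma$. The binomial rate function
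$$I(x)=x\log\frac xp+(1-x)\log\frac{1-x}q$$
decreases on $(0,p)$, and $I(\theta)=\beta$. Also $\beta+2\theta\lambda<4\gamma$ by (8). By continuity, every $c$ slightly below $\beta$ can be written as $c=I(x)$ with
$$\theta<x<p,\qquad x\lambda<\gamma,\qquad c+2x\lambda<4\gamma .$$

Let $j$ be least with $n\mathbb P(|A|\le j)\ge1$. Then $j/m\to x$, so $\sqrt\delta=o(q^j)$ and $n\delta^2=o(q^{2j})$. The nonlinear part of $U$ has $L^2$ norm $O(n^{r-1}\sqrt\delta)=o(c_1q^j)$. Up to a shift and a term tending to $0$ in probability, $U/(c_1q^j)$ is therefore a sum of $n$ independent copies of $\zeta=h_1(A)/q^j$.

Compare consecutive binomial terms, using $\theta<x<p$. This gives $n\mathbb P(|A|=j)\asymp1$ and, for some $c'>0$ and each fixed $L$,
$$n\mathbb P(|A|<j-L)\lesssim e^{-c'L},\qquad n\mathbb E\big[q^{2(|A|-j)};\,|A|\ge j-L\big]=O_L(1).$$
By (10), truncation and Chebyshev's inequality, the suitably centred sums are tight.

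Moreover, $\zeta\to0$ in probability, while $n\mathbb P(\zeta\ge2/r)\ge1$. By the Lévy–Feller criterion for null arrays [9, Chapter 5], no subsequential limit is Gaussian or degenerate. The convergence of types theorem now excludes a normal limit under any affine normalization. ∎
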